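\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cI}{{\mathcal I}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Random matrices with external source]
{Gaussian random matrices with external source:
the large $n$ limit by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Gaussian unitary ensemble with an external source whose
eigenvalues are $a$ and $-a$ in equal numbers, where $a>1$. Bleher and
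Kuijlaars obtained its limiting density, the sine kernel in the bulk and
the Airy kernel at the edges from a $3\times3$ Riemann-Hilbert problem.
We give a short, self-contained proof of these three theorems. The
kernel is an integral over a vertical line and two explicit ovals. At
an edge point, a rigid translation of the line and of one oval yields a
Gaussian majorant along their whole length. Both scaling limits then
follow by dominated convergence, with no local deformation of contours.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $a>1$, let $n$ be even, and let $A$ be the diagonal matrix with $n/2$
entries $a$ and $n/2$ entries $-a$. The subject of this paper is the
probability measure
\begin{equation}\label{ens}
  \frac1{Z_n}\,e^{-n\Tr(\frac12M^2-AM)}\,dM
\end{equation}
on Hermitian matrices of size $n$. Its eigenvalues form a determinantal
point process \cite{BH,ZJ}. To describe the kernel, let $\cP$ be the
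space of polynomials of degree less than $n$, and let $\cQ$ be the span
of the functions $y^ke^{\pm nay}$, $0\le k<n/2$. By
\cite[Section 3]{BK1} these spaces have bases $(P_k)$ and $(Q_k)$ with
$\int_\R P_j(y)Q_k(y)e^{-ny^2/2}dy=\delta_{jk}$, and the correlation
functions are the determinants $\det(K_n(x_j,x_k))$, where
\begin{equation}\label{K}
  K_n(x,y)=e^{-\frac n4(x^2+y^2)}\sum_{k=0}^{n-1}P_k(x)Q_k(y).
\end{equation}
We take nothing else from random matrix theory.

Bleher and Kuijlaars expressed \eqref{K} through a Riemann-Hilbert (RH)
problem \cite[Section 5]{BK1}, and in \cite{BK2} they deduced
Theorems \ref{th1}--\ref{th3} below from its asymptotic analysis. Our
purpose is to give a simpler proof. The statements involve Pastur's
equation \cite{Pas},
\begin{equation}\label{pastur}
  \xi^3-x\xi^2-(a^2-1)\xi+xa^2=0,
\end{equation}
which is equivalent to $z(\xi)=x$ with
\begin{equation}\label{z}
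  z(s)=s+\frac12\left(\frac1{s-a}+\frac1{s+a}\right).
\end{equation}
We put
\[
  b=\tfrac12\sqrt{1+8a^2},\quad
  p=\sqrt{a^2+\tfrac12-b},\quad q=\sqrt{a^2+\tfrac12+b},\quad
  z_1=z(q),\quad z_2=z(p).
\]
The assumption $a>1$ gives $p>0$, and we will see that $0<z_2<z_1$.

\begin{theo}\label{th1}
The limit $\rho(x)=\lim_{n\to\infty}\frac1nK_n(x,x)$ exists for every
real $x$. If $z_2<|x|<z_1$, then \eqref{pastur} has exactly one root
$\xi(x)$ in the open upper half-plane, and
\[
  \rho(x)=\frac1\pi\Im\xi(x).
\]
For all other real $x$ the roots are real and $\rho(x)=0$. The function
$\rho$ is real analytic where it is positive, and there are
$\rho_1,\rho_2>0$ such that
\begin{equation}\label{sqrt}
  \rho(\pm x)=\frac{\rho_j}\pi|x-z_j|^{1/2}(1+o(1))
  \qquad\text{as } x\to z_j,\ x\in(z_2,z_1).
\end{equation}
\end{theo}

On each of the two intervals of the support, let $h$ be a primitive of
$\Re\xi(x)-x/2$. By Proposition \ref{density} below, $h$ continues
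analytically across the end points. The local limits are stated for
\begin{equation}\label{Khat}
  \hat K_n(x,y)=e^{n(h(x)-h(y))}K_n(x,y),
\end{equation}
which has the same correlation functions as $K_n$.

\begin{theo}\label{th2}
If $z_2<|x_0|<z_1$ and $u,v\in\R$, then
\[
  \lim_{n\to\infty}\frac1{n\rho(x_0)}
  \hat K_n\left(x_0+\frac u{n\rho(x_0)},x_0+\frac v{n\rho(x_0)}\right)
  =\frac{\sin\pi(u-v)}{\pi(u-v)}.
\]
\end{theo}

\begin{theo}\label{th3}
Take the upper signs for $j=1$ and the lower signs for $j=2$. If
$u,v\in\R$, then
\[
  \lim_{n\to\infty}\frac1{(\rho_jn)^{2/3}}
  \hat K_n\left(z_j\pm\frac u{(\rho_jn)^{2/3}},
                z_j\pm\frac v{(\rho_jn)^{2/3}}\right)
  =\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
\]
The same limit holds at $-z_j$, with both arguments of $\hat K_n$ negated.
\end{theo}

\begin{rem}
For $u=v$ the right-hand sides are defined by continuity. The
normalization \eqref{Khat} is that of \cite{BK2}. Indeed, the constants
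of integration in $h$ cancel. Also $\Re\xi(x)=(x-\eta(x))/2$, where the
third root $\eta$ stays simple at the edge. So the continuation of
$\Re\xi$ is the mean of the two roots that merge there, which is the
extension used in \cite{BK2}.
\end{rem}

The shortest earlier route to these limits that we know of is a saddle
point analysis of the double contour integral of Br\'ezin and Hikami
\cite{BH} and Johansson \cite{J1}; see \cite{BK3} for its relation to
\eqref{K}. We use this integral too, and the work closest to ours is that
of Shcherbina \cite{S1,S2}. She integrates over a vertical line and over
the curve on which $z$ is real, which is Biane's curve \cite{Bi} from
free probability; see also \cite{CNV}. We take this choice of contours,
and the signs of the phase on them, from her work. That the sine kernel
arises from the crossing of two contours is also well known
\cite{Ok,S1}.

The papers \cite{S1,S2} allow general sources, which explains part of
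their length. One difficulty, however, is already present for
\eqref{ens}. At an edge the line and the curve are tangent at a
degenerate saddle point, and along their common tangent the cubic term
of the phase only oscillates. In \cite{S2} a neighborhood of this point
is cut out, a conformal change of variable is made in it, both contours
are replaced by rays and reconnected by arcs, and the pieces are
estimated one by one. Contours with a separate local part are also used
in \cite{CP,NV}.

Our main observation is that this local analysis can be omitted. We move
the line and the oval that it touches apart by a rigid translation of
size $n^{-1/3}$. On the oval the derivative of the phase is real and has
one sign, so the translation improves the estimate at all points of the
oval simultaneously. One Taylor expansion then gives a global Gaussian
majorant. A gap of order $n^{-1/3}$ between the contours is customary,
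see e.g.\ \cite{J2}; the point is that no other change is needed. Two
smaller simplifications are that the ovals are parametrized in closed
form, which replaces the study of the cubic \eqref{pastur}, and that in
the bulk the phase is never expanded.

In Section \ref{sec2} we obtain the integral from Hermite interpolation,
in a form that already allows the contours to cross. The contours are
described in Section \ref{sec3} and translated in Section \ref{sec4}.
The theorems are proved in Section \ref{sec5}. The RH method also gives
the asymptotics of multiple Hermite polynomials \cite[Section 10]{BK2},
which we do not treat.

\section{Integral representation of the kernel}\label{sec2}

Set $\omega(s)=(s^2-a^2)^{n/2}$ and
$E_x(s)=\omega(s)e^{n(s^2/2-xs)}$. Vertical lines are oriented upwards
and closed curves counterclockwise.

\begin{prop}\label{integral}
Let $D$ be the union of two smooth Jordan domains with disjoint closures,
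one containing $a$ and the other $-a$. Let $\ell$ be a vertical line
that meets $\partial D$ in at most finitely many points. Then
$K_n(x,y)=e^{\frac n4(x^2-y^2)}L_n(x,y)$, where
\begin{equation}\label{L}
  L_n(x,y)=\frac n{2\pi i}\int_{\ell\cap D}e^{n(y-x)s}\,ds
  +\frac n{(2\pi i)^2}\int_\ell\oint_{\partial D}
   \frac{E_x(s)}{E_y(t)}\,\frac{dt\,ds}{s-t}.
\end{equation}
\end{prop}

\begin{proof}
For entire $g$, let $\cI g\in\cP$ be the polynomial that has the same
derivatives of order less than $n/2$ as $g$ at $\pm a$. For
$s\notin\partial D$, Hermite's formula reads
\begin{equation}\label{hermite}
\begin{aligned}
  \cI g(s)&=\frac1{2\pi i}\oint_{\partial D}
     \frac{\omega(s)-\omega(t)}{s-t}\,\frac{g(t)}{\omega(t)}\,dt\\
  &=\mathbf 1_D(s)g(s)+\frac{\omega(s)}{2\pi i}\oint_{\partial D}
     \frac{g(t)}{\omega(t)}\,\frac{dt}{s-t}.
\end{aligned}
\end{equation}
(The first integral belongs to $\cP$, and the second line shows that it
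interpolates $g$.)

Let $G_y(t)=\sqrt{n/2\pi}\,e^{-n(t-y)^2/2}$, and let $W$ be the operator
$\exp(\frac1{2n}\partial^2)$ on $\cP$. Taylor's formula and the Gaussian
moments give, for $P\in\cP$,
\begin{equation}\label{W}
  WP(t)=\int_\R G_y(t)P(y)\,dy,\qquad
  W^{-1}P(x)=\frac1i\sqrt{\frac n{2\pi}}\int_\ell e^{n(s-x)^2/2}P(s)\,ds;
\end{equation}
for the second identity one first moves $\ell$ to $x+i\R$. We claim that
\begin{equation}\label{interp}
  (W^{-1}\cI G_y)(x)=e^{-ny^2/2}\sum_{k=0}^{n-1}P_k(x)Q_k(y).
\end{equation}
As functions of $y$, the interpolation data $G_y^{(k)}(\pm a)$, $k<n/2$,
belong to $e^{-ny^2/2}\cQ$. So the left-hand side has the form
$e^{-ny^2/2}\sum_{j,k}c_{jk}P_j(x)Q_k(y)$. Its integral against
$P_k(y)\,dy$ is $W^{-1}\cI WP_k=P_k$, because $\cI$ is the identity on
$\cP$. Hence $c_{jk}=\delta_{jk}$, which proves \eqref{interp}.
Substituting \eqref{hermite} and \eqref{W} into \eqref{interp} gives
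\eqref{L}.
\end{proof}

\begin{rem}
For a source with distinct eigenvalues, a formula like \eqref{interp},
with Lagrange polynomials, is used by Katori and Tanemura \cite{KT}.
\end{rem}

\section{The contours}\label{sec3}

Write $s=\alpha+i\beta$ and $r=|s|^2+a^2$, so that
$|s\mp a|^2=r\mp2a\alpha$. Then
\begin{equation}\label{sigma}
\begin{gathered}
  \sigma(s):=\frac12\left(\frac1{|s-a|^2}+\frac1{|s+a|^2}\right)
  =\frac r{r^2-4a^2\alpha^2},\\
  z(s)=s+\sigma(s)\left(\bar s-\frac{2a^2\alpha}r\right).
\end{gathered}
\end{equation}
In particular $\Im z=(1-\sigma)\beta$. On the real axis we have
$z'=1-\sigma$.

The equation $\sigma=1$ means that $4a^2\alpha^2=r(r-1)$, and then
\[
  4a^2\beta^2=4a^2(r-a^2)-r(r-1)=b^2-\left(r-2a^2-\tfrac12\right)^2.
\]
So the set $\{\sigma=1\}$ consists of two ovals $\Gamma$ and $-\Gamma$,
where $\Gamma$ is parametrized by
\begin{equation}\label{zeta}
  \zeta(\theta)=\frac{\sqrt{r(r-1)}+ib\sin\theta}{2a},\qquad
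  r=2a^2+\tfrac12+b\cos\theta .
\end{equation}
Here $r\ge a^2+p^2>1$. Thus $\Gamma$ is a smooth Jordan curve in the
strip $p\le\Re s\le q$, and its tangent is vertical exactly at
$\zeta(0)=q$ and $\zeta(\pi)=p$. Since $\sigma\to0$ at infinity, we have
$\sigma<1$ outside the ovals. Therefore $\pm a$ lies inside $\pm\Gamma$.
In particular $p<a<q$, and from $z''(s)=(s-a)^{-3}+(s+a)^{-3}$ we get
\begin{equation}\label{crit}
  z'(p)=z'(q)=0,\qquad z''(p)<0<z''(q).
\end{equation}
By \eqref{sigma},
\begin{equation}\label{X}
  z(\zeta(\theta))=X(r):=\frac{r-a^2}a\sqrt{1-\frac1r},
\end{equation}
and clearly $X>0$ and $X'>0$ for $r>a^2$.

Let $\Lambda$ be the path from $-\infty$ to $+\infty$ that follows the
real axis outside the ovals and passes over each oval along its upper
half. The real part increases strictly along $\Lambda$. The function $z$
is real on $\Lambda$ and increases strictly from $-\infty$ to $+\infty$:
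on the real parts because $z'=1-\sigma>0$, and on the arcs by \eqref{X}
and the symmetry $z(-\bar s)=-\overline{z(s)}$. We let
$\xi:\R\to\Lambda$ be the inverse function. It maps $[z_2,z_1]$ and
$[-z_1,-z_2]$ onto the two arcs, and $\xi(-x)=-\overline{\xi(x)}$.

\begin{prop}\label{density}
For real $x$, equation \eqref{pastur} has non-real roots if and only if
$z_2<|x|<z_1$, and these roots are $\xi(x)$ and $\overline{\xi(x)}$. On
$(z_2,z_1)$ the function $\xi$ is real analytic, and $\Re\xi$ continues
analytically across both end points. The function $\frac1\pi\Im\xi$
satisfies \eqref{sqrt} with
\begin{equation}\label{rhoj}
  \rho_j=\sqrt{2/|z''(\xi(z_j))|}.
\end{equation}
\end{prop}

\begin{proof}
A root in the upper half-plane has $\sigma=1$, so it lies on $\Lambda$.
This gives the first statement. Since $X'>0$, the function $r=X^{-1}(x)$
is analytic near $[z_2,z_1]$, and the second statement follows from
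\eqref{zeta}. Let $x\to z_j$ within $(z_2,z_1)$. By \eqref{crit} we have
$|x-z_j|\sim\rho_j^{-2}|\xi(x)-\xi(z_j)|^2$. Also
$|\xi(x)-\xi(z_j)|\sim\Im\xi(x)$, because the tangent at $\xi(z_j)$ is
vertical.
\end{proof}

Now fix $x_0\in\R$, and define
\begin{equation}\label{F}
  \xi_0=\xi(x_0),\qquad F(s)=\int_{\xi_0}^s(z(w)-x_0)\,dw.
\end{equation}
Then $e^{nF(s)}=E_{x_0}(s)/E_{x_0}(\xi_0)$, so $e^{nF}$ and $\Re F$ are
single-valued. Moreover $\Re F(\bar s)=\Re F(s)$.

\begin{prop}\label{signs}
\begin{enumerate}
\item[\rm(a)] On $\Gamma\cup(-\Gamma)$ we have $\Re F>0$, except at
$\xi_0$ and $\bar\xi_0$, where $\Re F=0$.
\item[\rm(b)] If $\Re s=\Re w$ and $w\ne\pm a$, then
\begin{equation}\label{concave}
  \Re F(s)\le\Re F(w)-\frac{1-\sigma(w)}2\left((\Im s)^2-(\Im w)^2\right),
\end{equation}
with equality only for $s=w,\bar w$. In particular $\Re F<0$ on the
vertical line through $\xi_0$, except at $\xi_0$ and $\bar\xi_0$.
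\end{enumerate}
\end{prop}

\begin{proof}
(a) Along $\Lambda$ we have $d\Re F=(z-x_0)\,d\alpha$, and $z-x_0$ is
negative before $\xi_0$ and positive after it. The lower halves of the
ovals are covered by conjugation.

(b) Up to a function of $\alpha$, the value $\Re F(\alpha+i\beta)$ equals
\[
  -\tfrac12\beta^2+\tfrac14\log\left((\alpha-a)^2+\beta^2\right)
  +\tfrac14\log\left((\alpha+a)^2+\beta^2\right).
\]
This is a strictly concave function of $\beta^2$ with derivative
$(\sigma-1)/2$, and \eqref{concave} says that it lies below its tangent.
For the last statement take $w=\xi_0$, and note that either
$\sigma(\xi_0)=1$, or $\xi_0$ is real and $\sigma(\xi_0)<1$.
\end{proof}

\section{Translation of the contours at edge points}\label{sec4}

In this section $x_0=z_j$. Thus $\xi_0=\zeta(\theta_0)$, with
$\theta_0=0$ for $j=1$ and $\theta_0=\pi$ for $j=2$. Define the real
number $\ep$ by
\begin{equation}\label{eps}
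  n\ep^3z''(\xi_0)=2,\qquad\text{so that}\qquad
  n|\ep|^3=\rho_j^2,\quad n|\ep|=(\rho_jn)^{2/3}.
\end{equation}
By \eqref{crit}, $\ep>0$ for $j=1$ and $\ep<0$ for $j=2$. In both cases
$\ep$ points out of $\Gamma$ at $\xi_0$. Since $F$, $F'$ and $F''$ vanish
at $\xi_0$, we have
\begin{equation}\label{cubic}
  nF(\xi_0+\ep S)\to S^3/3\qquad\text{as } n\to\infty,
\end{equation}
locally uniformly in $S$. We translate the vertical line through $\xi_0$
by $\ep$, and the oval $\Gamma$ by $-\ep$. Below, $C$ and $\kappa$ are
positive constants, independent of $n$ and of the point on the contour,
that may change from line to line.

\begin{prop}\label{majorant}
For all large $n$,
\begin{align}
  n\Re F\bigl(\xi_0+\ep(1+i\tau)\bigr)&\le C-\kappa\tau^2,
     &&\tau\in\R,\label{majs}\\
  n\Re F\bigl(\zeta(\theta_0+|\ep|\tau)-\ep\bigr)&\ge\kappa\tau^2-C,
     &&|\tau|\le\pi/|\ep|.\label{majt}
\end{align}
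\end{prop}

\begin{proof}
By \eqref{concave} with $w=\xi_0+\ep$, the left-hand side of \eqref{majs}
is at most
\[
  n\Re F(\xi_0+\ep)-\tfrac12n\ep^2z'(\xi_0+\ep)\,\tau^2 .
\]
The first term tends to $1/3$ and $\frac12n\ep^2z'(\xi_0+\ep)\to1$. This
proves \eqref{majs}.

Next let $w=\zeta(\theta_0+\theta)$ with $|\theta|\le\pi$. As $F'''=z''$
is bounded near $\Gamma$, we have, uniformly in $\theta$,
\[
  \Re F(w-\ep)=\Re F(w)+\ep\,(z_j-z(w))+\tfrac12\ep^2\Re z'(w)+O(|\ep|^3).
\]
The first term is non-negative by Proposition \ref{signs}(a). So is the
second, because $z(w)\in[z_2,z_1]$. More precisely, by \eqref{zeta},
\eqref{X} and $X'>0$, the second term is at least
$\kappa|\ep|(1-\cos\theta)$, where $1-\cos\theta\ge2\theta^2/\pi^2$. In
the third term $|z'(w)|\le C|\theta|$, since $z'(\xi_0)=0$. Putting
$\theta=|\ep|\tau$ we find
\[
  n\Re F(w-\ep)\ge n|\ep|^3\left(\kappa\tau^2-C|\tau|-C\right),
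\]
and \eqref{majt} follows because $n|\ep|^3=\rho_j^2$.
\end{proof}

\section{Proofs of the theorems}\label{sec5}

\subsection{Proof of Theorem \ref{th1}}
Suppose that $x_0$ is not one of the four edge points. In
Proposition \ref{integral} let $D$ be the interior of the two ovals, and
let $\ell$ pass through $\xi_0$. Then $\ell\cap D$ is the open segment
from $\bar\xi_0$ to $\xi_0$, which is empty if $\xi_0$ is real. Take
$x=x_0+u/n$ and $y=x_0+v/n$, so that
\[
  E_x(s)/E_y(t)=e^{nF(s)-nF(t)}e^{vt-us}.
\]
The last factor is bounded on the contours. By
Proposition \ref{signs}(a), the double integral in \eqref{L} is at most
\begin{equation}\label{remainder}
  C\int_\ell\oint_{\partial D}e^{n\Re F(s)}\,\frac{|dt|\,|ds|}{|s-t|}
\end{equation}
in absolute value. This integral is finite. Indeed, $e^{\Re F}$ has
Gaussian decay on $\ell$, and where the contours meet they cross at a
non-zero angle, so that $|s-t|^{-1}$ is locally integrable on
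$\ell\times\partial D$. By Proposition \ref{signs}(b) the integrand
decreases to zero almost everywhere as $n\to\infty$. Hence
\eqref{remainder} tends to zero, and
\begin{equation}\label{bulk}
\begin{aligned}
  \lim_{n\to\infty}\frac1nL_n\left(x_0+\frac un,x_0+\frac vn\right)
  &=\frac1{2\pi i}\int_{\bar\xi_0}^{\xi_0}e^{(v-u)s}\,ds\\
  &=e^{(v-u)\Re\xi_0}\,\frac{\sin((u-v)\Im\xi_0)}{\pi(u-v)}.
\end{aligned}
\end{equation}
For $u=v=0$ this is $\frac1nK_n(x_0,x_0)\to\frac1\pi\Im\xi(x_0)$. At an
edge point the same holds, since there $K_n(x_0,x_0)=O(n^{2/3})$ by
Theorem \ref{th3}, whose proof is independent of this subsection. The
remaining assertions are contained in Proposition \ref{density}. \qed

\subsection{Proof of Theorem \ref{th2}}
With $H(x)=h(x)+x^2/4$ we have $\hat K_n(x,y)=e^{n(H(x)-H(y))}L_n(x,y)$.
If $z_2\le|x_0|\le z_1$, then $H$ is analytic at $x_0$ and
$H'(x_0)=\Re\xi_0$. Therefore
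\begin{equation}\label{gauge}
  \hat K_n(x,y)=(1+o(1))\,e^{n(x-y)\Re\xi_0}L_n(x,y)
  \qquad\text{if } x,y=x_0+o(n^{-1/2}).
\end{equation}
The exponential factor here cancels the one in \eqref{bulk}. It remains
to replace $u,v$ by $u/\rho(x_0)$, $v/\rho(x_0)$ and to recall that
$\Im\xi_0=\pi\rho(x_0)$. \qed

\subsection{Proof of Theorem \ref{th3}}
The operators $W$ and $\cI$ commute with reflection in the origin, so
\eqref{interp} gives $K_n(-x,-y)=K_n(x,y)$. Since also $h'$ is odd, it is
enough to treat $x_0=z_j$. By \eqref{eps}, the arguments of $\hat K_n$
in the theorem are $x=x_0+u/(n\ep)$ and $y=x_0+v/(n\ep)$.

In Proposition \ref{integral} take $\ell=\xi_0+\ep+i\R$, and let $D$ be
bounded by $\Gamma-\ep$ and $-\Gamma$. For large $n$ this choice is
admissible and $\ell$ does not meet $\overline D$, so the first term of
\eqref{L} is absent. With $s=\xi_0+\ep S$ and $t=\xi_0+\ep T$ we obtain
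\begin{equation}\label{edge}
  \frac{e^{n(x-y)\xi_0}}{n|\ep|}L_n(x,y)
  =\frac1{(2\pi i)^2}\int_{1+i\R}\oint
   \frac{e^{nF(\xi_0+\ep S)-uS}}{e^{nF(\xi_0+\ep T)-vT}}\,
   \frac{dT\,dS}{S-T},
\end{equation}
where $T$ runs over $(\partial D-\xi_0)/\ep$. The absolute value $|\ep|$
appears because $1+i\R$ is oriented upwards for either sign of $\ep$.

For $t\in-\Gamma$ we have $|s-t|\ge p$, and $\Re F(t)\ge\kappa$ by
Proposition \ref{signs}(a). In view of \eqref{majs}, this oval
contributes $O(e^{-\kappa n+Cn^{1/3}})$. The other oval is parametrized by
\[
  T_n(\tau)=\frac{\zeta(\theta_0+|\ep|\tau)-\xi_0}\ep-1,
  \qquad|\tau|\le\pi/|\ep|.
\]
Here $|T_n'|\le C$ and $|T_n|\le1+C|\tau|$. Since $\Gamma$ lies in the
strip $p\le\Re s\le q$, we have $\Re T_n\le-1$, and so $|S-T_n|\ge2$. By
Proposition \ref{majorant} the integrand, as a function of
$(\Im S,\tau)$, is dominated by
\[
  C\exp\left(-\kappa(\Im S)^2-\kappa\tau^2+C|\tau|\right).
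\]
For both values of $j$, formula \eqref{zeta} gives
$T_n(\tau)\to-1+\frac{ib}{2a}\tau$ and $T_n'(\tau)\to\frac{ib}{2a}$. By
\eqref{cubic} and dominated convergence, \eqref{edge} tends to
\begin{equation}\label{airy}
  \frac1{(2\pi i)^2}\int_{1+i\R}\int_{-1+i\R}
  \frac{e^{S^3/3-uS}}{e^{T^3/3-vT}}\,\frac{dT\,dS}{S-T}
  =\int_0^\infty\Ai(u+\lambda)\Ai(v+\lambda)\,d\lambda .
\end{equation}
The equality follows from
$(S-T)^{-1}=\int_0^\infty e^{-\lambda(S-T)}d\lambda$ and the Airy integral
\[
  \Ai(u)=\frac1{2\pi i}\int_{1+i\R}e^{S^3/3-uS}\,dS
  =\frac1{2\pi i}\int_{-1+i\R}e^{-T^3/3+uT}\,dT .
\]
Finally, $\Ai''(u)=u\Ai(u)$ implies that
$(v-u)\Ai(u+\lambda)\Ai(v+\lambda)$ is the $\lambda$-derivative of
$\Ai(u+\lambda)\Ai'(v+\lambda)-\Ai'(u+\lambda)\Ai(v+\lambda)$. So
\eqref{airy} equals
\[
  \frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
\]
Together with \eqref{gauge} and $n|\ep|=(\rho_jn)^{2/3}$, this proves the
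theorem. \qed

\end{document}
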